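\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,latexsym,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Few Odd Secants and the Stability of Conics]
{Point Sets with Few Odd Secants and the Stability of Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

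\begin{abstract}
Let $S$ be a set of points of $\PG(2,q)$, $q$ odd, and let $o(S)$ be the
number of lines meeting $S$ in an odd number of points, that is, the weight
of its binary syndrome. For prime $q$ we prove that if
$|S|\le(\frac32-\eps)q$ and $o(S)\le\kappa(\eps)q^2$, then $S$ differs from a
conic or from the empty set in at most $(1+\eps)o(S)/q$ points. The constant
$\frac32$ is best possible. For arbitrary odd $q$ the same holds with
$\frac43$ and $q^{3/2}$ in place of $\frac32$ and $q^2$. This is a stability
form of Segre's theorem on ovals. For large primes it gives the exact minimum
of $o(S)$ for all sizes from $q+1$ to $(1+\eta)q$, where $\eta>0$ is an
absolute constant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $q$ is a power of an odd prime $p$. We write the points of
$\PG(2,q)$ as $(a_0,a_1,a_2)$ and the lines as $[b_0,b_1,b_2]$, incidence
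being given by $a_0b_0+a_1b_1+a_2b_2=0$. A {\it conic} always means a
non-degenerate one. Every conic is projectively equivalent to
\begin{equation}\label{conic}
\Oo=\{(1,s,s^2)\mid s\in\Ff_q\}\cup\{(0,0,1)\}.
\end{equation}
The passants, tangents and secants of $\Oo$ are the lines containing $0$, $1$
and $2$ of its points. A point outside $\Oo$ is external if it is on two
tangents and internal if it is on none. An {\it arc} is a set of points no
three of which are collinear.

Let $\A$ be the point-line incidence matrix of $\PG(2,q)$, regarded over
$\Ff_2$. Droms, Mellinger and Meyer \cite{dmm} cut $\A$ into nine blocks
according to the types of the points and lines, and used four of the blocks as
parity-check matrices. The dimensions of the resulting codes were found in
\cite{swx}, \cite{mw} and \cite{wu}. The two codes treated by Wu \cite{wu} are
the code $\mathcal L$ of sets of internal points that meet every secant
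evenly, and the code $\mathcal L_0$ of sets of external points that meet every
passant evenly.

A dimension counts the vectors that satisfy all the checks. For questions of
distance and decoding one also needs to know which vectors of small weight
violate few checks. In this article we study that question for the whole
matrix $\A$. An {\it odd secant} of a point set $S$ is a line that meets $S$
in an odd number of points. The number $o(S)$ of odd secants is the weight of
the syndrome of $S$ under $\A$. A random set of about $q$ points has on the
order of $q^2$ odd secants, whereas a conic has $q+1$. Following Balister,
Bollob\'as, F\"uredi and Thompson \cite{bbft}, we put
$$f(r)=\min\{o(S)\mid |S|=r\}.$$
Dually, $f(r)$ is the least size of the symmetric difference of $r$ lines.

\begin{Problem}\label{problem}
Describe the sets of size comparable to $q$ that have few odd secants, and
determine $f(r)$ for such sizes.
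\end{Problem}

For even $q$, Sz\H{o}nyi and Weiner \cite{sw} proved that a set with fewer
than roughly $q^{3/2}$ odd secants is close to a set with none. Their method
relies on the parity being computed in the characteristic of the plane. For
odd $q$, the published results concern arcs or sets of size very near $q$.
Segre \cite{segre} proved that an arc of size $q+1$ is a conic. An arc with
more than $q-\frac14\sqrt q+\frac74$ points lies on a conic \cite{segre2}, and
for prime $q$ so does an arc with more than $\frac{44}{45}q+\frac89$ points
\cite{voloch}; see \cite{bl} for later work. It is shown in \cite{bbft} that
$f(r)=r(q+2-r)$ for $r\le q+1$ and that $f(q+2)\ge\frac32(q+1)$, and it is
conjectured there that $f(q+2)=2q-2$. Vandendriessche \cite{vdd} and
Csajb\'ok \cite{csajbok} classified the sets with $|S|+o(S)\le 2q$. Ball and
Csajb\'ok \cite{bc} proved that $f(q+2)\ge 2q-O(1)$.

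The purpose of this article is to solve the structural part of
Problem~\ref{problem} over prime fields, up to the size at which conics stop
being the only answer. Theorem~\ref{main} states that for every $\eps>0$ there
is a $\kappa>0$ such that, if $q$ is prime and
$$|S|\le\left(\tfrac32-\eps\right)q,\qquad o(S)\le\kappa q^2,$$
then $S$ becomes a conic or the empty set after at most $(1+\eps)o(S)/q$
points are added or removed. The constant $\frac32$ cannot be increased, and
$q^2$ is the order of the total number of lines. For arbitrary odd $q$ we
prove the same conclusion when $|S|\le(\frac43-\eps)q$ and
$o(S)\le\kappa q^{3/2}$. Here the exponent $\frac32$ cannot be increased for
square $q$. We do not know whether $\frac43$ can be replaced by $\frac32$.

It follows that, for large primes $q$ and an absolute constant $\eta>0$,
$$f(q+1+u)=u(q-2-u)+q+1\qquad(0\le u\le\eta q),$$
and we determine the extremal sets. Moreover, $f(r)$ has order $(r-q)q$ for
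all $q<r\le(\frac32-\eps)q$, although it drops to at most $\frac32(q+1)$ at
$r=\frac32(q-1)$. Another consequence is that a set of $q+1$ points with at
most $\eta q^2$ collinear triples lies almost entirely on a conic. For
$\mathcal L$ and $\mathcal L_0$ the theorem describes the light words that
violate few of the remaining checks of $\A$. It does not determine the minimum
distances of these codes.

Our starting point is Segre's lemma of tangents, together with his idea of
attaching a curve in the dual plane to an arc \cite{segre2}. Blokhuis, Seress
and Wilbrink \cite{bsw} attached such a curve to the long secants of a set
without tangents, and Ball and Csajb\'ok \cite{bc} applied the lemma to sets
having both tangents and long secants. We encode both kinds of line in one
quotient $\Gamma/\Delta$ of forms. The denominator has small degree and
accounts for the tangents. The numerator accounts for the long secants, and
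its degree can be almost $q$. The sign in Segre's lemma shows that
$\Gamma/\Delta$ is not a square, so it has a component of odd multiplicity.
The main step is to show that such components cannot make up a large part of
the numerator, because they would have too many singular points and too many
flexes. Counting these two together produces the constant $\frac32$. We are
then left with a component of the denominator. Its degree is bounded by the
theorems of Weil and St\"ohr--Voloch, as in \cite{segre2} and \cite{voloch},
and it turns out to be a conic.

The article is organized as follows. Section 2 contains the elementary counts
and the examples that show sharpness. In Section 3 we collect what we need
about plane curves. The forms $\Gamma$ and $\Delta$ are constructed in
Section 4, and their components of odd multiplicity are studied in Section 5.
In Section 6 we state and prove the main theorem and derive the corollaries.

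\section{Geometric Results}

We write $\sd$ for symmetric difference. A line is an odd secant of
$S_1\sd S_2$ if and only if it is an odd secant of exactly one of $S_1$ and
$S_2$. A {\it tangent} of a point set is a line that meets it in exactly one
point.

\begin{Lemma}\label{trivial}
Let $W$ be a set of $w$ points.
\begin{itemize}
\item[(i)] We have $o(W)\ge w(q+2-w)$, with equality if and only if $W$ is an
arc.
\item[(ii)] If $o(W)=0$, then $W$ is empty or is the whole plane.
\end{itemize}
\end{Lemma}

\Proof A point of $W$ is on at least $q+1-(w-1)$ tangents, with equality
precisely when it is in no collinear triple of $W$. The only odd secants of an
arc are its tangents. This gives (i). Suppose that $o(W)=0$. Counting along
the lines through a point of $W$ shows that $w\equiv1+(q+1)\equiv 1\pmod 2$.
Counting along the lines through a point outside $W$ shows that $w$ is even.
So the two kinds of point cannot both exist.
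\QED

\begin{Lemma}\label{near}
Let $W$ be a set of $w$ points. Then
$$o(\Oo\sd W)\ge w(q-2-w)+q+1.$$
Equality holds if and only if $W$ is an arc of external points, no two of
which are on the same tangent of $\Oo$. Such arcs exist for all $w\le q/3$.
\end{Lemma}

\Proof Let $h$ be the number of tangents of $\Oo$ that are odd secants of $W$.
Then $o(\Oo\sd W)=o(W)+q+1-2h$. We have $h\le 2w$, with equality exactly when
all points of $W$ are external and no two are on the same tangent. The first
two assertions now follow from Lemma~\ref{trivial}(i).

The point $(1,s+\frac12,s^2+s)$ is on the tangents of $\Oo$ with parameters
$s$ and $s+1$, and on the conic $X_1^2-X_0X_2=\frac14X_0^2$. We can choose
greedily at least $q/3$ values of $s$ for which the pairs $\{s,s+1\}$ are
disjoint. This proves the last assertion.
\QED

The next two examples are well known. The first is a standard example of a
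semioval; see \cite[Section 4]{csajbok}.

\begin{Lemma}\label{examples}
\begin{itemize}
\item[(i)] There is a set of $\frac32(q-1)$ points with at most $\frac32(q+1)$
odd secants that meets every conic in at most $6$ points.
\item[(ii)] If $q$ is a square, there is a set of $q-\sqrt q+1$ points with
$q^{3/2}+1$ odd secants that meets every conic in at most $2\sqrt q+2$ points.
\end{itemize}
\end{Lemma}

\Proof (i) Take the points $(0,1,-s)$, $(-s,0,1)$ and $(1,-s,0)$, where $s$
runs over the non-squares. A line through no vertex of the coordinate triangle
meets the sides in points whose parameters satisfy $s_1s_2s_3=1$. An even
number of the $s_i$ are therefore non-squares. So every odd secant is a side,
or joins a point of the set to the opposite vertex. A conic has at most two
points on each side.

(ii) Take the arc of Kestenband \cite{kest}, which has $q-\sqrt q+1$ points
and lies on a non-singular Hermitian curve. Apply Lemma~\ref{trivial}(i) and
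B\'ezout's theorem.
\QED

\section{Plane Curves}

Let $K$ be an algebraic closure of $\Ff_q$ and let $\Pi$ be the projective
plane over $K$. A point of $\Pi$ is {\it rational} if it is defined over
$\Ff_q$. Forms have coefficients in $K$, and we use the same letter for a form
and for the curve it defines. We write $m_x(H)$ for the multiplicity of $H$ at
$x$ and $I_x(H,H')$ for the intersection number. If $L$ is a line, then
$I_x(H,L)$ is the order at $x$ of the restriction of $H$ to $L$. We refer to
\cite{hkt} for the standard facts used below.

Let $C$ be an irreducible curve of degree $c$ and let $b$ be a branch of $C$
centred at $x$. We denote by $\ord_bH$ the order of a form $H$ on $b$, and by
$n(b)$ the multiplicity of $b$. If $c\ge2$, then $j(b)$ denotes the order on
$b$ of its tangent line. Thus $j(b)>n(b)$, and every other line through $x$
has order $n(b)$. The sum of $n(b)$ over the branches centred at $x$ is
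$m_x(C)$. If $C\nmid H$, then $\sum_b\ord_bH=c\deg H$.

\subsection{Forms on a union of lines}

\begin{Lemma}\label{cone}
Suppose that $I_x(H,L)\ge r$ for $s$ distinct lines $L$ through $x$. If
$m_x(H)<r$, then each of these lines divides the tangent cone of $H$ at $x$.
In particular, $m_x(H)\ge\min(r,s)$.
\end{Lemma}

\Proof A line through $x$ that does not divide the tangent cone has
intersection number exactly $m_x(H)$.
\QED

\begin{Lemma}\label{glue}
Let $L_1,\dots,L_N$ be distinct lines, and let $f_i$ be a form of degree
$d\ge0$ on $L_i$. Suppose that
\begin{itemize}
\item[(i)] at a point on exactly two of the lines, the two forms take the same
value;
\item[(ii)] at a point on exactly $k\ge3$ of the lines, each of the $k$ forms
vanishes to order at least $k-1$.
\end{itemize}
Then there is a form of degree $d$ on $\Pi$ that restricts to $f_i$ on $L_i$
for every $i$.
\end{Lemma}

\Proof Suppose that $H$ restricts correctly to $L_1,\dots,L_{i-1}$. Let $x$ be
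a point of $L_i$ lying on exactly $s\ge1$ of these earlier lines. We claim
that $f_i-H$ vanishes on $L_i$ to order at least $s$ at $x$. In case (i) this
is the hypothesis. In case (ii) we have $s\le k-1$, so $m_x(H)\ge s$ by
Lemma~\ref{cone}, and the claim again follows.

Hence $f_i-H$ is divisible on $L_i$ by $L_1\cdots L_{i-1}$. Adding a suitable
multiple of $L_1\cdots L_{i-1}$ to $H$ gives a form that restricts correctly
to $L_1,\dots,L_i$.
\QED

\subsection{Singular points and flexes}

We recall the following from \cite[Section 1]{sv}. Let $C$ be irreducible of
degree $c\ge2$ and genus $g$. The order of contact of $C$ with its tangent at
a general point is a number $\epsilon_2\le c$, which is either $2$ or a power
of $p$. There is an effective divisor of degree $(1+\epsilon_2)(2g-2)+3c$
whose coefficient at each branch $b$ is at least
$(n(b)-1)+(j(b)-\epsilon_2)$, and $j(b)\ge\epsilon_2$ for every $b$.

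\begin{Lemma}\label{budget}
Let $C$ be irreducible of degree $c$, and let $H=C^eH'$ with $e\ge1$ and
$C\nmid H'$. For a branch $b$ of $C$ centred at $x$, put $m(b)=m_x(H)$. Then
\begin{equation}\label{budget1}
\sum_b n(b)\,(m(b)-e)\le c\deg H.
\end{equation}
If $2\le c<p$, then
\begin{equation}\label{budget2}
\sum_b\Big(n(b)\,(m(b)-e)+\frac e3\,\big(n(b)+j(b)-3\big)\Big)\le c\deg H.
\end{equation}
All terms in these sums are non-negative.
\end{Lemma}

\Proof Put $\Sigma=\sum_xm_x(C)(m_x(C)-1)$. By B\'ezout's theorem,
$$\sum_bn(b)(m(b)-e)=\sum_xm_x(C)m_x(H')+e\Sigma\le c(\deg H-ec)+e\Sigma.$$
The genus formula gives $2g-2\le c(c-3)-\Sigma$. Hence $\Sigma\le c^2$, which
proves (\ref{budget1}). If $2\le c<p$, then $\epsilon_2=2$, so
$\sum_b(n(b)+j(b)-3)\le3(2g-2)+3c$. Therefore
$$\Sigma+\frac13\sum_b(n(b)+j(b)-3)\le c(c-2),$$
and (\ref{budget2}) follows.
\QED

\begin{Lemma}\label{contact}
There is an absolute constant $M$ with the following property. Let $C$ be
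irreducible of degree at most $7$. For all lines $L$ with at most $M$
exceptions, there is at most one smooth point $x$ of $C$ at which $I_x(C,L)$
is positive and even, and at such a point $I_x(C,L)=2$.
\end{Lemma}

\Proof This is clear if $C$ is a line. Otherwise, by the facts recalled above,
only boundedly many smooth points have order of contact different from
$\epsilon_2$. We discard their tangents. If $\epsilon_2$ is odd, we are done.
If $\epsilon_2=2$, then $C$ is reflexive because $p$ is odd, so its Gauss map
is birational onto a dual curve of degree at most $42$. A line with two points
of contact is a singular point of the dual curve, and there are boundedly many
of these.
\QED

\subsection{Rational points}

\begin{Lemma}\label{points}
Let $C$ be irreducible of degree $c$, with $\nu>c^2$ smooth rational points.
\begin{itemize}
\item[(i)] We have $\nu\le q+1+c^2\sqrt q$.
\item[(ii)] If $q$ is prime, $c\ge8$ and $7c<q$, then
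$\nu\le17c^2+\frac15c(q+35)$.
\end{itemize}
\end{Lemma}

\Proof The curve $C$ shares more than $c^2$ points with its Frobenius
conjugate, so it is defined over $\Ff_q$. Part (i) is then Weil's bound.

For (ii) we use the theorem of St\"ohr and Voloch \cite[Section 2]{sv}. If a
non-singular curve of genus $g$ over $\Ff_p$ carries a base-point-free linear
series of dimension $s$ and degree $d<p$, defined over $\Ff_p$, then the
Frobenius orders are $0,1,\dots,s-1$, and the number of rational points is at
most $(s-1)(g-1)+d(p+s)/s$. The curves of degree $7$ cut out such a series on
the normalization of $C$, with $s=35$ and $d=7c$.
\QED

\section{The Forms $\Gamma$ and $\Delta$}

\subsection{The lemma of tangents}

From now on $\Pi$ is the dual plane, with coordinates $X=(X_0,X_1,X_2)$. Its
rational points are the lines of $\PG(2,q)$. Fix a coordinate vector over
$\Ff_q$ for each point $P$ of $\PG(2,q)$, and let $L_P=P\cdot X$ be the
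corresponding line of $\Pi$.

\begin{Definition}
Let $U$ be a set of $N$ points of $\PG(2,q)$. We put
$$t=N-q-2,\qquad F=\prod_{P\in U}L_P,\qquad k(x)=m_x(F).$$
A rational point $x$ with $k(x)=k$ is called a $k$-point. It is a line of
$\PG(2,q)$ that meets $U$ in $k$ points.
\end{Definition}

Note that $k(x)\le1$ if $x$ is not rational. Write
$X^q=(X_0^q,X_1^q,X_2^q)$. On $L_P$ both $X$ and $X^q$ are orthogonal to $P$,
so their cross product satisfies
$$X\times X^q=\Omega_P(X)\,P$$
for a form $\Omega_P$ of degree $q+1$ on $L_P$. Its zeros are the $q+1$
rational points of $L_P$, and so they are simple. For $P\in U$ we define
$$\rho_P=\frac{(F/L_P)|_{L_P}}{\Omega_P}.$$
This is a non-zero homogeneous rational function of degree $t$ on $L_P$. It
has order $k(x)-2$ at each rational point $x$ of $L_P$, and order $0$ at the
other points. The following is a form of Segre's lemma of tangents; compare
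\cite{bc} and \cite{bl}.

\begin{Lemma}\label{segre}
If $x$ is a $2$-point lying on $L_P$ and $L_Q$, where $P\ne Q$ are in $U$,
then $\rho_P(x)=-\rho_Q(x)\ne0$.
\end{Lemma}

\Proof A change of coordinates in $\GL(3,q)$ multiplies all the forms
$\Omega_P$ by the same constant. So we may assume that $L_P=X_0$, $L_Q=X_1$
and $x=(0,0,1)$. Then
$$\Omega_P=X_1X_2^q-X_2X_1^q,\qquad\Omega_Q=X_2X_0^q-X_0X_2^q.$$
Write $F=X_0X_1V$, so that $V(x)\ne0$. We obtain $\rho_P(x)=V(x)$ and
$\rho_Q(x)=-V(x)$.
\QED

\begin{Corollary}\label{lift}
Let $Y$ be a form that vanishes at every $1$-point and is divisible by no
$L_P$ with $P\in U$. Then there is a form $\Gamma_Y$ of degree $2t+2\deg Y$
that restricts to $Y^2\rho_P^2$ on $L_P$ for every $P\in U$.
\end{Corollary}

\Proof Each $Y^2\rho_P^2$ is a non-zero form on $L_P$. These forms agree at
the $2$-points by Lemma~\ref{segre}. At a $k$-point with $k\ge3$ they vanish
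to order at least $2k-4\ge k-1$. Apply Lemma~\ref{glue}.
\QED

\subsection{Standing assumptions}\label{standing}

In the rest of this section and in Section 5 we fix $0<\eps\le\frac1{10}$, put
$\kappa_0=10^{-9}\eps^4$, and assume that $q$ is sufficiently large in terms
of $\eps$. We consider a set $S$ with $|S|\ge q/2$ in one of two cases, each
of which comes with a constant $\lambda$.
\begin{itemize}
\item[] {\bf Case I.} $q$ is prime, $|S|\le(\frac32-\eps)q$,
$o(S)\le\kappa_0q^2$, and $\lambda=\frac32$.
\item[] {\bf Case II.} $|S|\le(\frac43-\eps)q$, $o(S)\le\kappa_0q^{3/2}$, and
$\lambda=2$.
\end{itemize}

Put $z=\lfloor\sqrt{2\,o(S)}\rfloor$. Since $\binom{z+2}2>o(S)$, there is a
non-zero form $Z$ of degree $z$ that vanishes at all odd secants of $S$. We
take
$$U=\{P\in S\mid L_P\nmid Z\},$$
and use the notation $N$, $t$, $F$, $k(x)$, $\rho_P$ for this set. At most $z$
points have been removed from $S$, and their lines are contained in $Z$.
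Hence {\it every $k$-point with $k$ odd lies on $Z$}.

We have $N-3t=3q+6-2N$ and $N-4t=4q+8-3N$. So in both cases $U$ is non-empty
and
\begin{equation}\label{numbers}
z\le10^{-4}\eps^2q,\qquad t\le\left(\tfrac12-\eps\right)q,\qquad
N-2\lambda t\ge2\eps q.
\end{equation}

\begin{Definition}
Write $\Gamma_Z/Z^2=\Gamma/\Delta$ with coprime forms $\Gamma$ and $\Delta$,
of degrees $\gamma$ and $\delta$. Let $B$ be the product of the irreducible
factors that have odd multiplicity in $\Gamma\Delta$, and let $\beta=\deg B$.
\end{Definition}

Thus $\Delta$ divides $Z^2$, and
\begin{equation}\label{degrees}
\delta\le2z,\qquad\gamma=2t+\delta<q.
\end{equation}
For $P\in U$, the line $L_P$ does not divide $\Gamma\Delta$, and
$\Gamma=\rho_P^2\Delta$ on $L_P$. Therefore, for $x\in L_P$,
\begin{equation}\label{orders}
I_x(\Gamma,L_P)=r(x)+I_x(\Delta,L_P),\qquad
r(x)=\begin{cases}2k(x)-4,&\text{if $x$ is rational},\\
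0,&\text{otherwise}.\end{cases}
\end{equation}
In particular, $I_x(\Gamma,L_P)\ge2k(x)-4$ in all cases.

\begin{Lemma}\label{parity}
If $P\in U$ and $x\in L_P$, then $I_x(B,L_P)$ is even. Consequently, every
point $x$ of $B$ with $k(x)\ge2$ is a singular point of $B$.
\end{Lemma}

\Proof By (\ref{orders}), $I_x(\Gamma\Delta,L_P)$ is even, and $\Gamma\Delta$
is $B$ times a square. Through a smooth point of $B$, only the tangent line
can have even intersection number.
\QED

\begin{Lemma}\label{nonsquare}
We have $\beta>0$.
\end{Lemma}

\Proof Suppose not. Then $\Gamma=G^2$ and $\Delta=D^2$ for some forms $G$ and
$D$, and $G/D=s_P\rho_P$ on $L_P$ for a sign $s_P=\pm1$. If $L_P$ and $L_Q$
meet in a $2$-point outside $Z$, then $D$ does not vanish there, and
$s_P=-s_Q$ by Lemma~\ref{segre}.

The sum of $k(x)-2$ over the rational points of $L_P$ is $t$. At most $z$ of
these points are on $Z$, and each of them contributes at least $-1$. Each of
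the others contributes $0$ or at least $2$. So $L_P$ contains at least
$q+1-z-\frac12(t+z)>0$ points that are $2$-points outside $Z$. It follows that
each sign occurs at least that many times. Hence
$$q+2+t=N\ge2(q+1)-t-3z,$$
that is, $2t\ge q-3z$. This contradicts (\ref{numbers}).
\QED

\section{Components of Odd Multiplicity}

\subsection{Components of $\Gamma$}

In this subsection $C$ is an irreducible factor of $\Gamma$ of degree $c$ and
odd multiplicity $e$. Let $B_C$ be the product of those irreducible factors of
$B$ that divide $\Delta$ or have multiplicity less than $e$ in $\Gamma$. For a
branch $b$ of $C$ centred at $x$, write $n=n(b)$ and $m=m_x(\Gamma)$, and put
$$\omega(b)=\begin{cases}
n(m-e)+\frac e3(n+j(b)-3),&\text{in Case I if } c\ge2,\\
n(m-e),&\text{otherwise}.
\end{cases}$$
Since $c\le\gamma<q$, Lemma~\ref{budget} gives
\begin{equation}\label{total}
\sum_b\omega(b)\le c\gamma.
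\end{equation}
The next lemma is the local inequality on which the proof rests.

\begin{Lemma}\label{local}
Put $\chi(x)=1$ if $k(x)\in\{1,2,3,5\}$, and $\chi(x)=0$ otherwise. Then every
branch $b$ of $C$, with centre $x$, satisfies
$$\ord_bF\le\lambda\,\omega(b)+\ord_b\Delta+2e\ord_bB_C+5n\,\chi(x).$$
\end{Lemma}

\Proof Put $k=k(x)$ and $d=\ord_b\Delta$. We may assume that $k\ge1$. If the
tangent of $b$ is one of the lines of $F$, put $y=j(b)-n$; otherwise put
$y=0$. As $C$ is not a line of $F$, we have $y=0$ when $c=1$. In all cases
$$\ord_bF=nk+y.$$

We first show that
\begin{equation}\label{excess}
y\le\max(r(x)-m,\,0)+d.
\end{equation}
Suppose that $b$ is tangent to a line $L$ of $F$. Then
$I_x(\Gamma,L)\ge m+ey$, so (\ref{orders}) gives
$$y\le r(x)-m+I_x(\Delta,L).$$
Choose affine coordinates $(u,v)$ at $x$ in which $L$ is $v=0$. Then $u$ and
$v$ have orders $n$ and $j(b)$ on $b$, and $\Delta(u,v)-\Delta(u,0)$ is
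divisible by $v$. Hence $d\ge\min(j(b),\,nI_x(\Delta,L))$. Thus $d\ge y$ or
$d\ge I_x(\Delta,L)$, and either inequality gives (\ref{excess}).

{\bf (a)} {\it Suppose that $m<2k-4$.} By Lemma~\ref{cone}, all $k$ lines of
$F$ through $x$ divide the tangent cone of $\Gamma$. So does the $e$-th power
of the tangent of $b$. If $y=0$, it follows that $m\ge k+e$, and then
$\ord_bF=nk\le\omega(b)$.

If $y>0$, it follows that $m\ge k-1+e$. In particular $m\ge k$, so $k\ge5$ and
$r(x)=2k-4$, and (\ref{excess}) gives $y\le k-4+d$. In Case I we have
$n+j(b)-3=2n+y-3\ge0$, and so
\begin{align*}
nk+y-\tfrac32\omega(b)&\le nk+y-\tfrac32n(k-1)-\tfrac12(2n+y-3)\\
&=\tfrac12\big(y+3-n(k-1)\big)\le\tfrac12d.
\end{align*}
In Case II,
$$nk+y-2\omega(b)\le nk+y-2n(k-1)=y-n(k-2)\le d.$$

{\bf (b)} {\it Suppose that $m\ge2k-4$.} Now $r(x)\le m$, so $y\le d$ by
(\ref{excess}). It remains to prove that
$$nk\le\tfrac32n(m-e)+2e\ord_bB_C+5n\chi(x).$$
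This is clear if $\chi(x)=1$. So we assume that $k=4$ or $k\ge6$.

First let $m\ge2e$. If $k\ge6$, then
$$\tfrac32(m-e)\ge\tfrac34m\ge\tfrac32k-3\ge k.$$
If $k=4$, then $m-e\ge3$. Indeed, this follows from $m\ge4$ when $e=1$, and
from $m\ge2e$ when $e\ge3$. Again $\frac32(m-e)\ge k$.

Next let $m<2e$. Then $C$ is smooth at $x$, and no other factor of $\Gamma$ of
multiplicity at least $e$ passes through $x$. But $B$ is singular at $x$ by
Lemma~\ref{parity}, so $x$ lies on $B_C$. Since $k\le\frac m2+2<e+2$, we have
$nk=k\le2e\le2e\ord_bB_C$.
\QED

\begin{Corollary}\label{global}
Put $\sigma=z$ if $C\nmid Z$, and $\sigma=\beta$ if $C\mid Z$. Then
$$2\eps q\le16z+2e\deg B_C+5\sigma.$$
\end{Corollary}

\Proof A point of $C$ with $k(x)\in\{1,2\}$ lies on $\Delta$, by
(\ref{orders}). So the sum of $m_x(C)$ over these points is at most $c\delta$.

A point of $C$ with $k(x)\in\{3,5\}$ lies on $Z$ and is a singular point of
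$B$. The sum of $m_x(C)$ over these points is at most $cz$ if $C\nmid Z$. It
is always at most $c\beta$, by (\ref{budget1}) with $H=B$.

We now add the inequalities of Lemma~\ref{local} over all branches, use
(\ref{total}), and divide by $c$. As $C$ divides none of $F$, $\Delta$ and
$B_C$, this gives
$$N\le\lambda\gamma+6\delta+2e\deg B_C+5\sigma.$$
By (\ref{degrees}), $\lambda\gamma+6\delta\le2\lambda t+8\delta\le2\lambda
t+16z$. The corollary follows from (\ref{numbers}).
\QED

\begin{Proposition}\label{small}
We have $\beta\le13z/\eps$, and some irreducible factor of $B$ divides
$\Delta$.
\end{Proposition}

\Proof The factors of $B$ that divide $Z$ have total degree at most $z$, and
they include all those that divide $\Delta$. Suppose that $B$ has other
factors. These divide $\Gamma$; let $C$ be one whose multiplicity $e$ is
least. Then $B_C$ divides $Z$, so Corollary~\ref{global} gives
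$$2\eps q\le21z+2ez\le23ez.$$
The factors of $B$ that do not divide $Z$ therefore have total degree at most
$\gamma/e\le12z/\eps$. This proves the bound on $\beta$.

Now suppose that all factors of $B$ divide $\Gamma$. There is at least one, by
Lemma~\ref{nonsquare}. Let $C$ be one of least multiplicity. Then $B_C=1$, and
Corollary~\ref{global} gives $2\eps q\le16z+65z/\eps$. This contradicts
(\ref{numbers}).
\QED

\subsection{Components of $\Delta$}

In this subsection $C$ is an irreducible factor of $B$ that divides $\Delta$.
Its degree $c$ is at most $z$, since $C\mid Z$.

\begin{Lemma}\label{bounded}
We have $c\le7$.
\end{Lemma}

\Proof Fix $x\in C$. Through each $1$-point choose a line of $\Pi$ that is not
a line of $F$. We require this line to miss $x$ if the $1$-point is not $x$,
and not to be a tangent of $C$ at $x$ if the $1$-point is $x$. Let $Y$ be the
product of the chosen lines. The form $Y^2\Gamma-\Gamma_Y\Delta$ vanishes on
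every line of $F$, so it is divisible by $F$. As $C$ divides $\Delta$, it
follows that
$$I_x(C,F)\le I_x(C,\Gamma)+2I_x(C,Y).$$
The last term is $2m_x(C)$ if $x$ is a $1$-point, and $0$ otherwise. Summing
over $x$, we find that the sum of $m_x(C)$ over the $1$-points is at least
$\frac12c(N-\gamma)$.

Now $N-\gamma=2q+4-N-\delta\ge q/2$, and the singular points of $C$ contribute
at most $c^2$ to the sum. So the number $\nu$ of $1$-points that are smooth
points of $C$ satisfies
$$\nu\ge c\left(\tfrac q4-c\right)\ge0.24\,cq>c^2.$$

Suppose that $c\ge8$. In Case I, Lemma~\ref{points}(ii) gives
$0.04\,q\le17z+7$, which is false for large $q$. In Case II, at most $cz$
points of $C$ are on the lines $L_P$ with $P\in S\setminus U$, and every other
$1$-point is a tangent of $S$. Hence $o(S)\ge\nu-cz\ge cq/5$, so that
$c\le5\kappa_0\sqrt q$. Lemma~\ref{points}(i) now gives
$0.24\,cq\le q+1+5\kappa_0cq$, which is again false.
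\QED

\begin{Proposition}\label{found}
The curve $C$ is a conic, and at least $(1-\eps)q$ points of $S$ lie on a
conic of $\PG(2,q)$.
\end{Proposition}

\Proof We estimate $cN=\sum_xI_x(C,F)$, treating the singular and the smooth
points of $B$ separately. Write $\Gamma=B_0G^2$, where $B_0$ divides $B$. Then
$C\nmid G$, because $\Gamma$ and $\Delta$ are coprime.

Let $x\in C$ be a singular point of $B$, and put $\mu=m_x(B)\ge2$ and
$k=k(x)$. At least $k-\mu$ of the lines $L$ of $F$ through $x$ are not tangent
to $B$ at $x$. For each of them $I_x(B_0,L)\le\mu$, and so
$I_x(G,L)\ge k-2-\mu/2$ by (\ref{orders}). Lemma~\ref{cone} now gives
$$k\le m_x(G)+\mu+2.$$
At most $m_x(C)$ lines are tangent to $C$ at $x$, and each line of $F$ has
intersection number at most $c\le7$ with $C$. Hence
$$I_x(C,F)\le m_x(C)(k+7)\le m_x(C)m_x(G)+11\,m_x(C)(\mu-1).$$
By B\'ezout's theorem, and (\ref{budget1}) with $H=B$, the singular points of
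$B$ contribute at most $\frac12c\gamma+11c\beta$ in total.

At a point of $C$ that is smooth on $B$, every line of $F$ has even
intersection number with $C$, by Lemma~\ref{parity}. Let $N_C$ be the number
of lines of $F$ that contain such a point. These lines are tangent to $C$, and
$N_C=0$ if $c=1$. By Lemma~\ref{contact}, the smooth points of $B$ contribute
at most $2N_C+7M$.

We have $N-\frac12\gamma=q+2-\frac12\delta\ge q-z$. Also
$z+11\beta\le\eps q/50$, by Proposition~\ref{small} and (\ref{numbers}).
Therefore
$$c\left(1-\frac\eps{50}\right)q\le2N_C+7M.$$
Since $2N_C\le2N\le(3-2\eps)q$ and $q$ is large, this excludes $c\ge3$. It
also excludes $c=1$. So $c=2$ and $N_C\ge(1-\eps)q$.

The points $P$ for which $L_P$ is tangent to $C$ lie on the dual conic of $C$.
That conic is non-degenerate and has at least five rational points, so it is
defined over $\Ff_q$.
\QED

\section{Statement and Proof of Main Theorem}

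\begin{Theorem}\label{main}
For every $\eps>0$ there is a $\kappa>0$ with the following property. Let $q$
be an odd prime power, and let $S$ be a set of points of $\PG(2,q)$ such that
either
\begin{itemize}
\item[(i)] $q$ is prime, $|S|\le(\frac32-\eps)q$ and $o(S)\le\kappa q^2$; or
\item[(ii)] $|S|\le(\frac43-\eps)q$ and $o(S)\le\kappa q^{3/2}$.
\end{itemize}
Then there is a set $S_0$, which is a conic or is empty, such that
$$|S\sd S_0|\le(1+\eps)\,\frac{o(S)}q.$$
\end{Theorem}

\Proof We may assume that $\eps\le\frac1{10}$. Let $q_0$ be large in terms of
$\eps$, and choose $\kappa\le\kappa_0$ with $\kappa q_0^2<1$. If $q<q_0$, then
$o(S)=0$, and $S$ is empty by Lemma~\ref{trivial}(ii). So let $q\ge q_0$.

Suppose that $|S|<q/2$. Lemma~\ref{trivial}(i) gives
$|S|\le2o(S)/q\le2\kappa q$. Hence $q+2-|S|\ge q/(1+\eps)$, and the same lemma
gives the conclusion with $S_0=\emptyset$.

Suppose that $|S|\ge q/2$. The assumptions of Section~\ref{standing} hold. By
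Propositions~\ref{small} and~\ref{found}, there is a conic $S_0$ with
$|S\cap S_0|\ge(1-\eps)q$. So $w=|S\sd S_0|$ is at most $(\frac12+\eps)q+1$,
and $q-2-w\ge q/3$. Lemma~\ref{near} gives $w\le3o(S)/q\le3\kappa q$. Hence
$q-2-w\ge q/(1+\eps)$, and a second use of Lemma~\ref{near} completes the
proof.
\QED

\begin{Remark}
By Lemma~\ref{examples}, the constant $\frac32$ in {\rm(i)} cannot be
increased, and neither can the exponent $\frac32$ in {\rm(ii)}. Adding or
removing a point changes $o(S)$ by at most $q+1$, so the bound in the
conclusion is also of the right size. We have not tried to optimize $\kappa$.
\end{Remark}

We can now determine $f(r)$ beyond $r=q+1$.

\begin{Corollary}\label{exact}
There are absolute constants $\eta>0$ and $q_0$ such that the following holds
for odd $q\ge q_0$. Let $0\le u\le\eta q$ if $q$ is prime, and
$0\le u\le\eta\sqrt q$ otherwise. Then
$$f(q+1+u)=u(q-2-u)+q+1.$$
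The minimum is attained exactly by the sets that consist of a conic and an arc
of $u$ of its external points, no two of which are on the same tangent.
\end{Corollary}

\Proof By Lemma~\ref{near}, the sets described exist and have the stated
number of odd secants. Let $S$ have $q+1+u$ points and at most that many odd
secants, so that $o(S)\le(u+1)q+1$. For small $\eta$ and large $q$,
Theorem~\ref{main} applies with $\eps=\frac1{10}$ and gives
$w=|S\sd S_0|<q/3$. Thus $S_0$ is a conic, and $w\ge u$.

The function $w(q-2-w)$ is strictly increasing in this range. So
Lemma~\ref{near} forces $w=u$, and equality holds in that lemma.
\QED

For $u=1$ this gives, for large $q$, the value conjectured in \cite{bbft}.

\begin{Corollary}
For every $\eps>0$ there is a $\kappa>0$ such that, for every odd prime $q$
and every $r$ with $q<r\le(\frac32-\eps)q$,
$$\kappa(r-q)q\le f(r)\le(r-q)(q+1).$$
\end{Corollary}

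\Proof For the upper bound, add $r-q-1$ points to a conic. The case $r=q+1$ of
the lower bound follows from Lemma~\ref{trivial}(i). Now let
$|S|=r\ge q+2$. By Theorem~\ref{main}, either $o(S)>\kappa q^2$ or
$(1+\eps)o(S)/q\ge r-q-1$. Both imply the lower bound when $\kappa$ is small
enough.
\QED

The next corollary is the stability form of Segre's theorem.

\begin{Corollary}
There are absolute constants $\eta>0$ and $q_0$ such that the following holds
for odd $q\ge q_0$. Let $S$ be a set of $q+1$ points with $\tau$ collinear
triples, where $\tau\le\eta q^2$ if $q$ is prime, and $\tau\le\eta q^{3/2}$
otherwise. Then $S$ differs from a conic in at most $5\tau/q$ points.
\end{Corollary}

\Proof Write $k_\ell=|S\cap\ell|$. A point of $S$ is on $1+\sum(k_\ell-2)$
tangents, where the sum is over the lines $\ell$ through it with
$k_\ell\ge3$. Hence
$$o(S)\le q+1+\sum_{k_\ell\ge3}\big(k_\ell(k_\ell-2)+1\big)
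\le q+1+4\sum_{k_\ell\ge3}\binom{k_\ell}3=q+1+4\tau.$$
Theorem~\ref{main} gives a conic $S_0$ with $w=|S\sd S_0|\le q/10$. By
Lemma~\ref{near}, $w(q-2-w)\le4\tau$, and so $w\le5\tau/q$.
\QED

Finally, we return to the codes $\mathcal L$ and $\mathcal L_0$ defined by the
conic $\Oo$ in (\ref{conic}).

\begin{Corollary}
Let $S$ be a non-zero word of $\mathcal L$ or $\mathcal L_0$ that satisfies
{\rm(i)} or {\rm(ii)} of Theorem~\ref{main}, with $\kappa$ sufficiently small
in terms of $\eps$. Then $S=S_0\setminus\Oo$ for a conic $S_0$.
\end{Corollary}

\Proof Since $o(S)\ge1$ by Lemma~\ref{trivial}(ii), the hypothesis forces $q$
to be large. Let $S_0$ be given by Theorem~\ref{main}, and put $W=S\sd S_0$.
Then $|W|\le q/10$.

Suppose that some $P\in W$ is not on $\Oo$. Then $P$ is on at least
$\frac{q-1}2$ secants and at least $\frac{q-1}2$ passants of $\Oo$. At most
$|W|-1$ lines through $P$ contain another point of $W$, and at most two are
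odd secants of $S_0$. So $S$ meets some secant and some passant of $\Oo$ in an
odd number of points, which is impossible.

Hence $W\subseteq\Oo$. As $S$ is non-empty and disjoint from $\Oo$, we
conclude that $S=S_0\setminus\Oo$ and that $S_0$ is a conic.
\QED

\end{document}
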